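\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{A short proof of the codimension-$5$ Hopf bifurcation\\
in a SIRS epidemic model with nonlinear incidence rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu, Tang and Zeng (arXiv:2609.38874) recently showed that the SIRS model with
incidence rate $\frac{kI^pS}{1+\alpha I^q}$ has a nondegenerate weak focus of
order five, from which five limit cycles bifurcate. Their proof uses
computer-generated focus values and high-precision interval arithmetic. We give
a short, self-contained proof of the same theorem. In the variable $I^{1/3}$,
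the model becomes a Li\'enard system built from binomial series, and its focus
values are given by a one-line recursion. We evaluate this recursion and its
derivative at one rational point. Cauchy's estimate and Brouwer's theorem then
give the existence of the weak focus, its exact order and the full rank of its
unfolding. The numerical data fit in two small tables and can be checked with a
pocket calculator.
\end{abstract}

\end{frontmatter}

\section{Introduction and main results}\label{Sec-1}

When immunity is temporary, nonlinear transmission can make the prevalence of a
disease oscillate. A basic example is the SIRS model
\begin{equation}\label{Eqn1}
\left\{
\begin{array}{l}
\dfrac{dS}{dt}=\Lambda-dS-\dfrac{kI^pS}{1+\alpha I^q}+\delta R,\\[2ex]
\dfrac{dI}{dt}=\dfrac{kI^pS}{1+\alpha I^q}-(d+\mu)I,\\[2ex]
\dfrac{dR}{dt}=\mu I-(d+\delta)R,
\end{array}
\right.
\end{equation}
whose incidence rate is due to Liu, Levin and Iwasa~\cite{liu1986}. The
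variables $S$, $I$ and $R$ count susceptible, infective and recovered
individuals, and $\Lambda$, $d$, $\mu$ and $\delta$ are the rates of
recruitment, death, recovery and loss of immunity. We call a parameter
configuration \emph{admissible} if $\Lambda,d,\mu,\delta,k,\alpha,p,q$ are all
positive.

Hu et al.~\cite{hu2011} found Hopf and Bogdanov--Takens bifurcations in
\eqref{Eqn1} for $p>1$. The case $p=q=2$ was studied by Ruan and
Wang~\cite{ruan2003}, and Tang et al.~\cite{tang2008} proved that the highest
order of a weak focus in that case is two. For general exponents, Cui and
Zhao~\cite{cui2024} bounded the Bogdanov--Takens codimension by two and left
the Hopf codimension open. Yu, Tang and Zeng~\cite{yu2026} then proved that the
latter is at least five. They compute the focus values symbolically with a
normal-form program, obtaining five-variable polynomials of which all but the
first are too long to print. They locate a common zero by resultants, certify
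it by the Krawczyk method~\cite{krawczyk1969} on a box of radius $10^{-38}$,
and enclose the fifth focus value and the unfolding determinant by further
interval computations.

Our aim is to prove their theorem in a way that can be verified from the
printed page. Since the total population tends to $\Lambda/d$, we work, as
in~\cite{yu2026}, on the invariant plane $S+I+R=\Lambda/d$, where
\begin{equation}\label{Eqn2}
\left\{
\begin{array}{l}
\dfrac{dI}{dt}=\dfrac{kI^p}{1+\alpha I^q}
\left(\dfrac{\Lambda}{d}-I-R\right)-(d+\mu)I,\\[2ex]
\dfrac{dR}{dt}=\mu I-(d+\delta)R.
\end{array}
\right.
\end{equation}
A weak focus has \emph{order five} if its focus values satisfy
$v_0=\cdots=v_4=0$ and $v_5\neq0$. It is \emph{nondegenerate} if, in addition,
the Jacobian matrix of $(v_0,\ldots,v_4)$ with respect to the parameters has
rank five.

\begin{theorem}[{\cite[Theorem 1.1]{yu2026}}]\label{Thm1.1}
There are admissible parameters at which system \eqref{Eqn2} has a positive
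equilibrium that is a nondegenerate weak focus of order five. Suitable
arbitrarily small admissible perturbations produce at least five
small-amplitude limit cycles around it. In particular, the Hopf codimension of
\eqref{Eqn2} is at least five.
\end{theorem}

The proof rests on a Li\'enard form of \eqref{Eqn2}. The criterion that we use
for its focus values is classical; see Cherkas~\cite{cherkas1976}, Christopher
and Lloyd~\cite{christopher1996} and Han~\cite{han1999}. We include a proof.
Li\'enard forms have been applied to SIRS models before, for example
in~\cite{tang2008,wang2025}. What we add is a coordinate in which the focus
values are easy both to evaluate and to bound. A fixed-point argument of the
usual Newton--Kantorovich type then needs data at only one point, and no
computer algebra or interval arithmetic is required. We chose that point close
to the one discovered in~\cite{yu2026}, but no result of~\cite{yu2026} is used.

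Section~\ref{Sec-2} derives the Li\'enard form, and Section~\ref{Sec-3} gives
the recursion for its focus values. Theorem~\ref{Thm1.1} is proved in
Section~\ref{Sec-4}, and Section~\ref{Sec-5} contains a brief discussion.

\section{Reparametrization and Li\'enard form}\label{Sec-2}

Fix $\alpha>0$. We express the other model parameters through five new
parameters $(\varepsilon,a,b,c,m)$ by
\begin{equation}\label{Eqn3}
\begin{gathered}
p=1+\frac a3,\qquad q=\frac{a+b}{3},\qquad
A=\frac{1+c-\varepsilon+c/\alpha}{q},\qquad
\frac1k=\frac{aA}{3}-1-c+\varepsilon,\\[1ex]
\mu=\frac Am-1,\qquad d=kA-\mu,\qquad \delta=1-d,\qquad
\frac{\Lambda}{d}=1+\mu+A(1+\alpha),
\end{gathered}
\end{equation}
where $A$ is an auxiliary quantity. Throughout, $u=1+x$, and $Z_n$ denotes the
coefficient of $x^n$ in a power series $Z(x)$.

\begin{proposition}\label{Prop2.1}
If the parameters \eqref{Eqn3} are admissible, then ${\rm E_1}=(1,\mu)$ is a
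positive equilibrium of \eqref{Eqn2}. An analytic change of coordinates and a
positive rescaling of time take ${\rm E_1}$ to the origin and \eqref{Eqn2} to
\begin{equation}\label{Eqn4}
\frac{dx}{d\tau}=y-F(x),\qquad \frac{dy}{d\tau}=-\frac{1+\mu}{3k}\,G'(x),
\end{equation}
where $F(0)=G(0)=0$ and
\begin{equation}\label{Eqn5}
\begin{aligned}
F'&=u^2-(1+c-\varepsilon)\,u^{-1-a}+c\,u^{b-1},\\
G'&=u^{2-a}-u^{-1-a}+m\,(u^{-1-2a}-u^{-1-a})+\alpha T,\\
T&=u^{b+2}-(1+m+m\alpha)\,u^{b-1}+2m\,u^{b-a-1}-m\,u^{-1-a}+m\alpha\,u^{2b-1}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Put $I=u^3$ and $h=(1+\alpha I^q)/I^{p-1}=u^{-a}+\alpha u^b$, and define
\[
U=\int_0^x\frac{h}{ku}\,dx,\qquad y=U+\frac{\mu-R}{3},\qquad
F=U+\frac{u^3-1+A(h-1-\alpha)}{3}.
\]
Then $3(y-F)=\Lambda/d-I-R-Ah$. Since $d+\mu=kA$, $d+\delta=1$ and
$A=m(1+\mu)$, system \eqref{Eqn2} gives
\[
\frac{dx}{dt}=\frac{ku}{h}\,(y-F),\qquad
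\frac{dy}{dt}=y-F-\frac{\mu u^3-R}{3}
=-\frac{1+\mu}{3}\big[u^3-1+m(h-1-\alpha)\big].
\]
With $d\tau=(ku/h)\,dt$, this is \eqref{Eqn4}, where
\[
G'=\frac hu\big[u^3-1+m(h-1-\alpha)\big],\qquad
F'=u^2-\Big(\frac{aA}{3}-\frac1k\Big)u^{-1-a}
+\alpha\Big(\frac{bA}{3}+\frac1k\Big)u^{b-1}.
\]
Expanding $G'$ and inserting \eqref{Eqn3} into $F'$ yields \eqref{Eqn5}.
Finally, $G'(0)=0$, so the origin is an equilibrium.
\end{proof}

\begin{remark}\label{Rem2.2}
We shall work near $\varepsilon=a=c=\alpha=0$, where
\[
F=G=\tfrac13(I-1-\ln I)=\tfrac32x^2+\tfrac14x^4-\tfrac15x^5+\cdots.
\]
The cube root removes the cubic term, as it does in the Wilson--Hilferty
approximation of the gamma distribution~\cite{wilson1931}. This keeps all the
numbers in Section~\ref{Sec-4} of moderate size.
\end{remark}

\section{Focus values and local unfolding}\label{Sec-3}

Suppose that $G_2>0$, and put $H=G/G_2=x^2+O(x^3)$. The second equation of
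\eqref{Eqn4} becomes $dy/d\tau=-\kappa H'(x)$ with a constant $\kappa>0$.
Subtracting multiples of $H,H^2,\ldots,H^5$ in turn removes the even powers of
$x$ from $F$ up to degree ten. Thus there is a unique decomposition
\begin{equation}\label{Eqn6}
F=Q(H)+\sum_{j=0}^5V_j\,x^{2j+1}+O(x^{12}),\qquad
Q(z)=\sum_{j=1}^5w_{2j}z^j,\qquad V_j=w_{2j+1},
\end{equation}
and its coefficients are given by
\begin{equation}\label{Eqn7}
w_n=F_n-\sum_{1\le j<n/2}w_{2j}\,(H^j)_n .
\end{equation}
In particular, $V_0=\varepsilon$. The $V_j$ can be used in place of the focus
values.

\begin{lemma}\label{Lem3.1}
Suppose that, at an admissible parameter point with $G_2>0$,
\[
V_0=\cdots=V_4=0,\qquad V_5\neq0,\qquad
\det\left[\frac{\partial(V_0,\ldots,V_4)}
{\partial(\varepsilon,a,b,c,m)}\right]\neq0 .
\]
Then the origin of \eqref{Eqn4} is a nondegenerate weak focus of order five,
and five small-amplitude limit cycles bifurcate from it.
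\end{lemma}

\begin{proof}
Let $W(z,y)$ be the local analytic first integral of $\kappa\,dz/dy=Q(z)-y$
with $W(z,0)=z$. Then $\kappa W_y=(y-Q(z))W_z$ and $W_z(0,0)=1$. Along the
orbits of \eqref{Eqn4},
\[
\frac{d}{d\tau}W\big(H(x),y\big)=-W_z\,H'(x)\,\big[F(x)-Q(H(x))\big].
\]
For nearby parameters, the eigenvalues at the origin are not real. Hence the
orbit from $(\rho,0)$, with $\rho>0$ small, returns to the positive $x$-axis at
a point $(\Pi(\rho),0)$. Write $x=\rho\,\xi(\tau,\rho)$ along this orbit. The
functions $\xi$, $\Pi$ and the return time are analytic in all variables and
parameters, also at $\rho=0$. Integrating over one turn and using \eqref{Eqn6},
we get
\[
H(\Pi(\rho))-H(\rho)=-\sum_{j=0}^5V_j\,\rho^{2j+2}
\int\big(2+O(\rho)\big)\,\xi^{2j+2}\,d\tau+O(\rho^{13}).
\]
The left side is $\rho\,(\Pi(\rho)-\rho)$ times a positive analytic function.
Therefore
\begin{equation}\label{Eqn8}
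\Pi(\rho)-\rho=-\sum_{j=0}^5C_jV_j\,\rho^{2j+1}+O(\rho^{12}),
\end{equation}
where the $C_j$ are positive analytic functions of $\rho$ and the parameters.
Up to a nonzero factor and a combination of the earlier focus values, $v_j$ is
the coefficient of $\rho^{2j+1}$ in $\Pi(\rho)-\rho$. By \eqref{Eqn8}, the
vector $(v_0,\ldots,v_5)$ is thus obtained from $(V_0,\ldots,V_5)$ by an
invertible lower triangular matrix with analytic entries. This proves the
assertions on order and nondegeneracy.

Let an asterisk denote the value at the given parameter point and $\rho=0$, and
write $\prod_{i=1}^5(z-i^2)=\sum_{j=0}^5e_jz^j$. For small $\theta>0$, the
inverse function theorem provides parameters, tending to the given ones as
$\theta\to0$, such that $C_j^*V_j=C_5^*V_5^*\,e_j\,\theta^{10-2j}$ for
$0\le j\le4$. Then
\[
\theta^{-11}\big[\Pi(\theta\sigma)-\theta\sigma\big]\longrightarrow
-C_5^*V_5^*\,\sigma\prod_{i=1}^5(\sigma^2-i^2)
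\]
uniformly for $0\le\sigma\le6$. For small $\theta$, the analytic function
$\Pi(\rho)-\rho$ therefore changes sign at least five times in $(0,6\theta)$,
which gives five limit cycles.
\end{proof}

\section{Codimension-five Hopf bifurcation and five limit cycles}\label{Sec-4}

We fix $\alpha=6.8\times10^{-6}$, set $\varepsilon=0$, and introduce
coordinates $\zeta=(\zeta_1,\ldots,\zeta_4)$ by
\begin{equation}\label{Eqn9}
\begin{aligned}
a&=0.08192022+\frac{\zeta_1}{50},&\qquad b&=9.772758+\frac{\zeta_2}{5},\\
c&=0.00197903876+\frac{\zeta_3}{1000},&\qquad m&=1.4181813+\frac{\zeta_4}{10}.
\end{aligned}
\end{equation}
These decimals are exact. Let $V=(V_1,\ldots,V_4)$, regarded as a function of
$\zeta$, and let $J=V'(0)$. We use the maximum norm for vectors and the
corresponding row-sum norm for matrices.

\subsection{Focus values at a rational point}\label{Sec-4.1}

\begin{lemma}\label{Lem4.1}
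We have $\|V(0)\|<10^{-9}$ and $V_5(0)>1.9\times10^{-4}$. Moreover, there is a
real matrix $P$ with $\|P\|<2000$ and $\|{\rm Id}-PJ\|<0.1$.
\end{lemma}

\begin{proof}
A term $u^\gamma$ in \eqref{Eqn5} contributes $\frac1n\binom{\gamma}{n-1}$ to
$F_n$ or $G_n$. At $\zeta=0$ this gives $G_2=1.4419680657\ldots$ and the columns
$F_n$ and $H_n$ of Table~\ref{table1}. The next three columns follow by
multiplying series, and the last follows from \eqref{Eqn7}. Its entries for
$n=3,5,7,9,11$ are $V_1(0),\ldots,V_5(0)$, which proves the first two
inequalities.

\begin{table}[!ht]
\centering
\caption{The recursion \eqref{Eqn7} at $\zeta=0$. Each entry is a rational
number rounded to the digits shown. The last row also uses $(H^5)_{11}=5H_3$.}
\label{table1}
\vspace{0.1in}
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|r|r|r|r|r|r|r|}
\hline
$n$&$F_n$&$H_n$&$(H^2)_n$&$(H^3)_n$&$(H^4)_n$&$w_n$\\ \hline
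2&$1.5507115051$&$1$&&&&$1.5507115051$\\
3&$-0.0203302629$&$-0.0131102808$&&&&$0.0000000005$\\
4&$0.3279018509$&$0.1546637085$&$1$&&&$0.0880630588$\\
5&$-0.1926366397$&$-0.1227356448$&$-0.0262205617$&&&$-0.0000000003$\\
6&$0.2353751805$&$0.1016554897$&$0.3094992964$&$1$&&$0.0504813883$\\
7&$-0.1552672426$&$-0.0846757669$&$-0.2495266590$&$-0.0393308425$&&$-0.0000000002$\\
8&$0.1606689159$&$0.0737699735$&$0.2304500396$&$0.4645067637$&$1$&$0.0025298876$\\
9&$-0.1371255042$&$-0.0640346445$&$-0.2099824979$&$-0.3803752958$&$-0.0524411234$&$0.0000000001$\\
\hline
10&$0.1258045$&$0.0570604$&$0.1962691$&$0.3864634$&$0.6196861$&$-0.0010408$\\
11&$-0.1152155$&$-0.0510715$&$-0.1811496$&$-0.3769243$&$-0.5152838$&$0.0001973$\\
\hline
\end{tabular}
\end{table}

The same recursion gives $J$. Apply $\partial_i=\partial/\partial\zeta_i$ to
\eqref{Eqn6}. Since $\partial_iH$ differs from $\partial_iG/G_2$ by a constant
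multiple of $H$, we obtain
\[
X^{(i)}:=\partial_iF-\frac{Q'(H)}{G_2}\,\partial_iG
=\widetilde Q(H)+\sum_{j=1}^5(\partial_iV_j)\,x^{2j+1}+O(x^{12})
\]
for some polynomial $\widetilde Q$ without constant term. Hence the $i$th column
of $J$ is $(w_3,w_5,w_7,w_9)$, computed from \eqref{Eqn7} with $X^{(i)}$ in
place of $F$. By Table~\ref{table1}, to five decimals,
\[
\frac{Q'(H)}{G_2}=1.07541+0.12214x^2-0.00160x^3+0.12392x^4-0.01775x^5
+0.05194x^6-0.03683x^7+\cdots.
\]
Differentiating the coefficients of \eqref{Eqn5} then gives Table~\ref{table2}.

\begin{table}[!ht]
\centering
\caption{Coefficients of $x^n$ at $\zeta=0$, multiplied by $10^3$ and rounded.
Note that $\partial_3G=\partial_4F=0$.}
\label{table2}
\vspace{0.1in}
\footnotesize
\begin{tabular}{|r|rrr|rrr|r|rr|}
\hline
$n$&$\partial_1F$&$\partial_1G$&$X^{(1)}$&$\partial_2F$&$\partial_2G$&$X^{(2)}$
&$\partial_3F=X^{(3)}$&$\partial_4G$&$X^{(4)}$\\ \hline
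2&$10.020$&$-14.182$&$25.271$&$0.198$&$0.001$&$0.197$&$4.927$&$-4.093$&$4.401$\\
3&$-10.567$&$-3.496$&$-6.808$&$1.091$&$0.007$&$1.084$&$10.989$&$4.439$&$-4.773$\\
4&$10.022$&$-7.926$&$20.278$&$2.973$&$0.023$&$2.947$&$19.532$&$-4.262$&$5.083$\\
5&$-9.341$&$7.197$&$-16.677$&$4.955$&$0.054$&$4.896$&$21.981$&$4.047$&$-4.901$\\
6&$8.701$&$-7.072$&$19.026$&$5.407$&$0.089$&$5.309$&$17.872$&$-3.783$&$5.103$\\
7&$-8.132$&$6.965$&$-16.333$&$3.914$&$0.107$&$3.792$&$9.351$&$3.580$&$-4.973$\\
8&$7.634$&$-6.860$&$17.543$&$1.828$&$0.095$&$1.712$&$3.455$&$-3.377$&$4.920$\\
9&$-7.198$&$6.735$&$-16.677$&$0.505$&$0.062$&$0.419$&$0.512$&$3.205$&$-4.849$\\
\hline
\end{tabular}
\end{table}

Applying \eqref{Eqn7} to the columns $X^{(i)}$ shows that each entry of $J$ is
within $10^{-5}$ of the corresponding entry of the matrix $J_0$ below; this
tolerance amply covers the rounding in the tables. We take for $P$ an
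approximate inverse:
\[
J_0=10^{-3}\left[\begin{array}{rrrr}
-6.476&1.087&11.054&-4.716\\
-13.146&4.997&23.077&-4.245\\
-9.660&4.709&14.907&-3.373\\
-6.941&2.659&8.821&-2.282
\end{array}\right],\quad
P=\left[\begin{array}{rrrr}
88&-46&499&-834\\
-76&-327&874&-526\\
4&151&11&-304\\
-342&341&-459&312
\end{array}\right].
\]
Then $\|P\|=1803$ and $\|{\rm Id}-PJ_0\|<0.025$, so
$\|{\rm Id}-PJ\|<0.025+1803\cdot4\cdot10^{-5}<0.1$.
\end{proof}

\subsection{A uniform bound for the focus values}\label{Sec-4.2}

Away from $\zeta=0$, a rough estimate is all that we need.

\begin{lemma}\label{Lem4.2}
On the complex polydisc $\|\zeta\|\le1$, we have ${\rm Re}\,G_2\ge1.4$, the
$V_j$ are holomorphic, $\|V\|\le10$ and $|V_5|\le54$.
\end{lemma}

\begin{proof}
Here $|a|\le0.102$, $|c|\le0.003$ and $|m|\le1.52$. Let $n\le10$. We first
bound the binomial coefficients in \eqref{Eqn5}.
\begin{enumerate}
\item[(i)] We have $(u^{-1-a})_n=(-1)^n\pi_n(a)$ with
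$\pi_n(a)=\prod_{i=1}^n(1+a/i)$. The polynomials $\pi_n(a)-1$ and
$\pi_n(2a)-\pi_n(a)$ have nonnegative coefficients, so their moduli are at most
their values at $a=0.102$. These values are below $0.2$ and $0.22$,
respectively, for $n\le3$, and below $0.338$ and $0.43$ for $n\le10$.
\item[(ii)] For $n\ge3$, we have
$\big|\binom{2-a}{n}\big|\le\big|\binom{2-a}{3}\big|\le0.04$.
\item[(iii)] Comparing factors gives $\big|\binom\gamma n\big|\le\binom\ell n$
for $(\gamma,\ell)=(b-1,10)$, $(b-a-1,10)$, $(b+2,12)$ and $(2b-1,19)$. Hence
$|T_n|\le924+(2.53+3.04)\cdot252+3+1<2400$, and $|\alpha T_n|<0.02$.
\end{enumerate}
Since $(F')_1=3+a+c(a+b)$ and $(G')_1=3-ma+\alpha T_1$, we get $|F_2|\le1.6$
and ${\rm Re}\,G_2\ge1.4$. In particular, the $V_j$ are holomorphic. From
(i)--(iii) and $(G')_2=-3a+\frac32ma(1+a)+\alpha T_2$, both $|(F')_n|$ and
$|(G')_n|$ are at most $0.6$ for $n=2$, at most $1.6$ for $n=3$, and at most
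$2.1$ for $4\le n\le10$. Consequently,
\[
|F_n|\le0.42,\qquad |G_n|\le0.42,\qquad |H_n|\le0.3\qquad(3\le n\le11).
\]

Now follow the subtractions that lead to \eqref{Eqn6}. Up to degree $11$, the
coefficients of $F-w_2H$ are bounded by $0.42+1.6\cdot0.3=0.9$. Each later step
subtracts $w_{2j}H^j$, where $w_{2j}$ is one of the current coefficients. It
therefore multiplies the bound by at most $1+B_j$, where $B_j$ bounds the
nonleading coefficients of $H^j$. The series $H^j$ is majorized by
$x^{2j}(1+0.3x+0.3x^2+\cdots)^j$. Up to degree $9$ we may thus take
$(B_2,B_3,B_4)=(1,\,1.5,\,1.2)$, and up to degree $11$ we may take
$(B_2,\ldots,B_5)=(1.2,\,2.2,\,2.4,\,1.5)$. Hence
\[
\|V\|\le0.9\cdot2\cdot2.5\cdot2.2<10,\qquad
|V_5|\le0.9\cdot2.2\cdot3.2\cdot3.4\cdot2.5<54. \qedhere
\]
\end{proof}

\subsection{Existence, order and unfolding rank of the weak focus}
\label{Sec-4.3}

\begin{proposition}\label{Prop4.3}
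There is a real point $\zeta^*$ with $\|\zeta^*\|\le3\times10^{-6}$ such that
\[
V(\zeta^*)=0,\qquad \det V'(\zeta^*)\neq0,\qquad V_5(\zeta^*)>0.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{Lem4.2} and Cauchy's estimate on complex lines through $0$ give, for
$\|\zeta\|<1$,
\begin{equation}\label{Eqn10}
\|V(\zeta)-V(0)-J\zeta\|\le\frac{10\,\|\zeta\|^2}{1-\|\zeta\|},\qquad
|V_5(\zeta)-V_5(0)|\le\frac{54\,\|\zeta\|}{1-\|\zeta\|}.
\end{equation}
Put $\Theta(\zeta)=\zeta-PV(\zeta)$. By Lemma~\ref{Lem4.1}, in which
$\|P\|=1803$, and by \eqref{Eqn10},
\begin{equation}\label{Eqn11}
\|\Theta(\zeta)\|\le2\times10^{-6}+0.1\,\|\zeta\|+2\times10^4\,\|\zeta\|^2
\qquad\text{for }\zeta\in\mathbb C^4,\ \|\zeta\|\le10^{-5}.
\end{equation}
Thus $\Theta$ maps the real cube $\|\zeta\|\le3\times10^{-6}$ into itself, and
by Brouwer's theorem it has a fixed point $\zeta^*$ there. The matrix $P$ is
invertible because $\|{\rm Id}-PJ\|<1$, so $V(\zeta^*)=0$.

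By \eqref{Eqn11}, $\|\Theta\|\le5\times10^{-6}$ on the complex polydisc of
radius $7\times10^{-6}$ about $\zeta^*$. Cauchy's estimate gives
$\|{\rm Id}-PV'(\zeta^*)\|=\|\Theta'(\zeta^*)\|\le\frac57$, so $V'(\zeta^*)$ is
invertible.

Finally, Lemma~\ref{Lem4.1} and \eqref{Eqn10} give
$V_5(\zeta^*)>1.9\times10^{-4}-1.7\times10^{-4}>0$.
\end{proof}

\subsection{Admissibility and proof of the main result}\label{Sec-4.4}

\begin{proof}[Proof of Theorem~\ref{Thm1.1}]
Take $\varepsilon=0$ and $\zeta=\zeta^*$. From \eqref{Eqn3} and \eqref{Eqn9} we
obtain $p=1.0273\ldots$, $q=3.2848\ldots$ and
\[
88.902<A<88.904,\qquad 1.4256<\frac1k<1.4258,\qquad
62.35<kA<62.37,\qquad 61.68<\mu<61.69 .
\]
Hence $0.66<d<0.69$, so that $\delta=1-d$ and $\Lambda$ are positive as well.
This configuration is admissible, and so are all nearby ones. Since
$V_0=\varepsilon$, the determinant in Lemma~\ref{Lem3.1} is a nonzero multiple
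of $\det V'(\zeta^*)$. By Lemma~\ref{Lem4.2} and Proposition~\ref{Prop4.3}, all
the hypotheses of Lemma~\ref{Lem3.1} hold. Proposition~\ref{Prop2.1} carries
its conclusions over to the equilibrium ${\rm E_1}$ of \eqref{Eqn2}.
\end{proof}

\section{Conclusion and discussion}\label{Sec-5}

We have reproved the theorem of Yu, Tang and Zeng in full, including the exact
order of the weak focus and the rank of its unfolding. The recursion
\eqref{Eqn7} replaces the symbolic normal form, and Lemma~\ref{Lem4.2} replaces
the interval enclosures. The proof still has a numerical step,
Lemma~\ref{Lem4.1}, which consists of several hundred arithmetic operations at
one rational point. It gives no closed form for the critical parameters, and it
does not address whether five is the largest possible order.

The method uses little about the incidence function beyond its Taylor
coefficients. It may therefore be useful for other SIRS models in which the
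symbolic focus values are too large to handle.

\end{document}
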